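\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\ensuremath{\mathrm{I}}}
\newcommand{\II}{\ensuremath{\mathrm{II}}}
\newcommand{\III}{\ensuremath{\mathrm{III}}}
\newcommand{\IImin}{\ensuremath{\mathrm{II}^-}}
\DeclareMathOperator{\defe}{def}
\DeclareMathOperator{\reid}{rm}
\DeclareMathOperator{\opt}{opt}

\title{Polynomial inapproximability of untangling knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Legrand-Duchesne, Rai and Tancer proved that it is W[P]-complete to decide whether a knot diagram can be untangled with defect at most $k$. We show that the problem remains W[P]-complete under the promise that the defect is either at most $k$ or larger than $kn^c$, where $n$ is the number of crossings and $c>0$ is an absolute constant. We also show that it is NP-hard to approximate the number of Reidemeister moves needed to untangle a diagram of the unknot within a factor of $n^{1/14}$. Both gaps are best possible up to the value of the exponent.

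The proofs combine an encoding of monotone circuits by diagrams with new polynomial gaps for the minimum weight of a satisfying assignment of a monotone circuit.
\end{abstract}

\section{Introduction}

The most elementary approach to the unknot recognition problem, which was first solved by Haken~\cite{haken}, is to search for Reidemeister moves that remove all crossings from a given diagram. For a diagram of the unknot with $n$ crossings, Lackenby~\cite{lackenby} proved that $(236n)^{11}$ moves suffice, while Hass and Nowik~\cite{hn} found examples that need $\Omega(n^2)$ moves. Computing the exact number is NP-hard by a theorem of de~Mesmay, Rieck, Sedgwick and Tancer~\cite{mrst}; see Koenig and Tsvietkova~\cite{kt} for a related result on links.

Legrand-Duchesne, Rai and Tancer~\cite{lrt} studied the problem with a parameter called the defect, which measures the excess over the trivial lower bound of $n/2$ moves. They proved that it is W[P]-complete. These results leave room for efficient algorithms that find a nearly shortest untangling. In this paper we rule out such algorithms, under the same complexity assumptions, even when an error of a fixed power of $n$ is allowed.

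\paragraph{Diagrams and Reidemeister moves.}
We follow the conventions of~\cite{lrt}. Thus a \emph{diagram} is a generic map $D\colon S^1\to\R^2$ with over/under information at its crossings, up to isotopy. A Reidemeister move of type \I{} creates or removes a kink, a move of type \II{} creates or removes a bigon, and a move of type \III{} pushes a strand across a crossing. A \II{} move that removes crossings is a \IImin{} move. An \emph{untangling} of $D$ is a sequence of moves that leads to the diagram with no crossings. If it has $\ell$ moves and $D$ has $n$ crossings, its \emph{defect} is $2\ell-n$. We write $\reid(D)$ for the smallest number of moves in an untangling, and $\defe(D):=2\reid(D)-n$.

\paragraph{Approximating the defect.}
The main theorem of~\cite{lrt} says that deciding whether $\defe(D)\le k$ is W[P]-complete with parameter $k$. For a constant $c>0$ and a function $\rho$ with $\rho(k)\ge k$, we consider the following restriction of that problem.

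\begin{problem*}[\textsc{$(\rho,c)$-Gap unknotting via defect}] \

\begin{tabular}{ll}
\textsc{Input} & A diagram $D$ of the unknot with $n$ crossings.\\
\textsc{Parameter} & $k$.\\
\textsc{Promise} & Either $\defe(D)\le k$ or $\defe(D)>\rho(k)\,n^c$.\\
\textsc{Question} & Is $\defe(D)\le k$?
\end{tabular}
\end{problem*}

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that \textsc{$(\rho,c)$-Gap unknotting via defect} is W[P]-complete for every computable function $\rho$ with $\rho(k)\ge k$.
\end{theorem}

Membership in W[P] is inherited from~\cite{lrt}; our contribution is the hardness. In particular, unless $\mathrm{FPT}=\mathrm{W[P]}$, no algorithm running in time $f(k)n^{O(1)}$ can find an untangling of defect at most $\rho(k)n^c$ whenever one of defect $k$ exists.

\paragraph{Approximating the number of moves.}
Hardness of approximating the defect says little about $\reid(D)$, because the term $n/2$ may dominate. For instance, all diagrams in the reduction of~\cite{lrt} can be untangled with $O(n)$ moves. We know of no earlier inapproximability result for $\reid(D)$.

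\begin{theorem}\label{t:np}
Given a diagram $D$ of the unknot with $n$ crossings and an integer $\ell$, it is NP-hard to distinguish $\reid(D)\le\ell$ from $\reid(D)>\ell\, n^{1/14}$. The same holds with $\defe$ in place of $\reid$.
\end{theorem}

By Lackenby's bound, $\defe(D)=O(n^{11})$, and $n/2$ approximates $\reid(D)$ within a factor of $O(n^{10})$. Hence neither gap can be made superpolynomial. We do not determine the best exponents. An exponent above $1$ for $\reid$ in Theorem~\ref{t:np} would require diagrams that need superquadratically many moves, and to our knowledge none are known.

\paragraph{Earlier work on monotone circuits.}
The reduction in~\cite{lrt} starts from \textsc{Minimum axiom set}, a close relative of the problem of finding a lightest satisfying assignment of a monotone circuit. One can therefore transfer known inapproximability results for circuits to the defect, much as Bauer and Rathod~\cite{br} did for Morse matchings. However, those results give only subpolynomial ratios.

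For circuits of size $s$, Dinur and Safra~\cite{ds} proved NP-hardness of the ratio $2^{\log^{1-o(1)}s}$, following Alekhnovich, Buss, Moran and Pitassi~\cite{abmp}. Marx~\cite{marx} excluded fixed-parameter approximation within any computable function of $k$. His reduction pays a factor $g^{\Theta(k)}$ in size for a gap $g$, so the exponent that it can give tends to $0$ as $k$ grows. See Guruswami, Lin, Ren and Zheng~\cite{glrz} for recent work on the parameterized problem in bounded depth. Umans~\cite{umans} did obtain polynomial ratios, but for circuits that may contain negations and are only promised to compute a monotone function. We need circuits without negations, and we prove polynomial gaps for them in Proposition~\ref{p:gap}. As far as we know, these are new as well.

\paragraph{Outline of the proofs.}
Section~\ref{s:modulo} derives both theorems from two independent propositions. The first one turns a monotone circuit into a diagram in which every input set to $1$ costs $\Theta(N^2)$ moves, although the size of the diagram is only linear in $N$. As in~\cite{lrt}, the nodes are represented by interlocked fingers that release one another. The quadratic cost comes from sliding a twist past many strands, as in~\cite{hn}. The main difficulty is a lower bound that survives a superlinear number of arbitrary moves. Section~\ref{s:threads} provides the tool for this, and Section~\ref{s:diagram} contains the construction.

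The second proposition supplies the gaps for circuits and is proved in Section~\ref{s:gap}. We make a light assignment encode only a few partial solutions of a satisfiability problem, and we let a monotone circuit keep all of them in a hash table.

The following lemma explains why we will only count \III{} moves.

\begin{lemma}\label{l:defect}
An untangling with $T$ moves of type \III{} has defect at least $2T$. Equality holds if all its other moves are \IImin{} moves.
\end{lemma}
\begin{proof}
A \III{} move preserves the number of crossings, and any other move removes at most two. Thus there are at least $n/2$ other moves, and exactly $n/2$ if they are all \IImin{} moves.
\end{proof}

\subsection{A brief overview of the complexity notions}

We use FPT, W[P] and FPT-reductions as in~\cite{fg}. A promise problem is W[P]-hard if some W[P]-hard problem has an FPT-reduction to it whose outputs satisfy the promise. All our reductions are deterministic. We use that the following problem is W[P]-complete with parameter $k$~\cite[Chapter~3]{fg}: given a Boolean circuit $\Psi$, decide whether it has a satisfying assignment with exactly $k$ ones.

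The \emph{size} $|C|$ of a circuit $C$ is its number of nodes and edges. A \emph{monotone circuit} consists of inputs, AND gates and OR gates, with no constants. It \emph{accepts} a set $A$ of inputs if it outputs $1$ when exactly the inputs in $A$ are set to $1$. It always rejects the empty set and accepts the set of all inputs. We write $\opt(C)$ for the smallest size of an accepted set.

\section{Hardness modulo two propositions}\label{s:modulo}

\begin{proposition}\label{p:diagram}
Given a monotone circuit $C$ of size $s$ with $K\ge2$ inputs and an integer $N\ge1$, one can construct, in time polynomial in $s$ and $N$, a diagram $D(C,N)$ of the unknot with $O(s^2+sN\sqrt K)$ crossings such that
\begin{enumerate}[(i)]
\item some untangling consists of \IImin{} moves and $16N^2\opt(C)$ moves of type \III;
\item every untangling has at least $N^2\opt(C)/12$ moves of type \III.
\end{enumerate}
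\end{proposition}

Together with Lemma~\ref{l:defect}, this gives
\begin{equation}\label{e:defect}
\tfrac16N^2\opt(C)\le\defe(D(C,N))\le32N^2\opt(C).
\end{equation}

\begin{proposition}\label{p:gap}\
\begin{enumerate}[(i)]
\item There are an absolute constant $a$ and computable functions $\kappa$, $b_0$ with the following property. Given a Boolean circuit $\Psi$ and integers $k\ge1$ and $b\ge\max\{b_0(k),\log_2|\Psi|\}$, one can construct in time $2^{ab}$ a monotone circuit $C$ such that $\opt(C)\le\kappa(k)$ if $\Psi$ has a satisfying assignment with exactly $k$ ones, and $\opt(C)>2^b$ otherwise.
\item Given a Boolean circuit $\Phi$ of size $\phi$ and a prime $t$ with $\phi^{40}<t\le2\phi^{40}$, one can construct in polynomial time a monotone circuit $C$ of size $O(t^6\phi^2)$ with $t^2$ inputs such that $\opt(C)\le\phi t$ if $\Phi$ is satisfiable, and $\opt(C)\ge t^2/(4\phi)$ otherwise.
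\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $\Psi$ and $k$, put $k':=32\kappa(k)$. Let $b$ be the least integer that is allowed in Proposition~\ref{p:gap}(i) and satisfies $2^{b/2}\ge6\rho(k')$. Construct $C$ and $D:=D(C,1)$. This takes time $2^{O(b)}$, which is polynomial in $|\Psi|$ and a computable function of $k$. The diagram has $n\le2^{a'b}$ crossings for an absolute constant $a'$. Set $c:=1/(2a')$.

If $(\Psi,k)$ is a positive instance, then $\defe(D)\le k'$ by~\eqref{e:defect}. Otherwise
\[
\defe(D)>2^b/6\ge\rho(k')\,2^{b/2}\ge\rho(k')\,n^c .
\]
This proves hardness, and membership is proved in~\cite{lrt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:np}]
We reduce from satisfiability of a circuit $\Phi$, whose size $\phi$ we may assume to be large. Take $t$ and $C$ as in Proposition~\ref{p:gap}(ii), let $s:=|C|$, and let $D:=D(C,s)$. Then
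\[
n=O(s^2t)=O(t^{13}\phi^4)=O(\phi^{524}).
\]
If $\Phi$ is satisfiable, then $\reid(D)\le\ell:=\lceil n/2\rceil+16s^2\phi t$, and $\ell=O(s^2\phi t)$. Otherwise $\reid(D)\ge s^2t^2/(48\phi)$. The ratio of the two bounds is $\Omega(t/\phi^2)=\Omega(\phi^{38})$, whereas $n^{1/14}=O(\phi^{37.5})$. By~\eqref{e:defect}, the same computation applies to the defect with $\ell:=32s^2\phi t$.
\end{proof}

\section{Following crossings through an untangling}\label{s:threads}

Orient $S^1$. A crossing $x$ then has a sign. It also has two \emph{preimages} in $S^1$, namely $x^+$ on the overpass and $x^-$ on the underpass.

Fix an untangling of a diagram $D$, and realize it by a continuous family of maps $S^1\to\R^2$ indexed by a time in $[0,1]$, with the moves happening at distinct times. The preimages of the crossings trace curves in the annulus $S^1\times[0,1]$. They meet only in the following ways.
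\begin{itemize}
\item At a \I{} move, a crossing is born or dies, and its two preimages meet.
\item At a \II{} move, two crossings of opposite signs are born or die. Their upper preimages meet, and so do their lower preimages.
\item At a \III{} move, the three crossings involved survive, and three pairs of their preimages pass through each other.
\end{itemize}

\paragraph{Threads.}
Form a graph on all crossings that ever appear, joining two of them whenever they are born in the same \II{} move or die in the same \II{} move. We call its components \emph{threads}. They are the double point curves familiar from diagrams of knotted surfaces~\cite{cs}.

The thread of a crossing $x$ of $D$ is a path $x=x_1,\dots,x_r$ in which $x_1$ dies with $x_2$, then $x_2$ is born with $x_3$, and so on. There are two ways in which it can end.
\begin{enumerate}[(a)]
\item It ends at a \I{} move. Then its preimages trace a path in the annulus from $(x^+,0)$ to $(x^-,0)$.
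\item It ends at another crossing $y=x_r$ of $D$. Then $r$ is even, so $x$ and $y$ have opposite signs. The upper preimages trace a path from $(x^+,0)$ to $(y^+,0)$, and the lower preimages trace a path from $(x^-,0)$ to $(y^-,0)$.
\end{enumerate}
Two crossings of $D$ \emph{collide} if they lie on different threads and some \III{} move involves a crossing from each of the two threads. A \III{} move involves three pairs of crossings, and a thread contains at most two crossings of $D$. Hence
\begin{equation}\label{e:collide}
\text{an untangling with $T$ moves of type \III{} has at most $12T$ colliding pairs.}
\end{equation}

The next lemma is a variant of the lemma on close neighbors from~\cite{mrst}, which was also used in~\cite{lrt}. That lemma requires the crossings under consideration to contribute little to the defect. Ours only requires that they do not collide with one another.

\begin{lemma}\label{l:close}
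Let $Q$ be a nonempty set of crossings of $D$, no two of which collide. Then some $x\in Q$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item One of the two arcs of $S^1$ between $x^+$ and $x^-$ contains no preimage of a crossing in $Q\setminus\{x\}$.
\item There are a crossing $y$ of $D$ of the opposite sign, an arc from $x^+$ to $y^+$, and an arc from $x^-$ to $y^-$, such that neither arc contains a preimage of a crossing in $Q\setminus\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{height} of a thread is the time at which the last of its crossings dies. Different threads have different heights. Choose $x\in Q$ whose thread has the smallest height $\tau$, and let $Z$ consist of the crossings of $Q$ on other threads. Thus $Z$ is $Q\setminus\{x\}$ or $Q\setminus\{x,y\}$, according to how the thread of $x$ ends.

Let $\pi$ be one of the paths traced by the thread of $x$, as described in (a) and (b) before the lemma. It lies in $S^1\times[0,\tau]$. For $z\in Z$, both the upper and the lower preimages of the thread of $z$ reach a level above $\tau$. They do not meet $\pi$, because $x$ and $z$ do not collide. Since $S^1\times(\tau,1]$ is connected, any two preimages of crossings in $Z$ can be joined by a path in the annulus that avoids $\pi$.

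Two disjoint paths in the annulus cannot have alternating endpoints on $S^1\times\{0\}$. Therefore all these preimages lie in the same arc between the endpoints of $\pi$, and the other arc contains none of them.
\end{proof}

\section{From circuits to diagrams}\label{s:diagram}

In this section we prove Proposition~\ref{p:diagram}. Put $M:=N\lceil\sqrt K\rceil$.

\subsection{Construction of the reduction}

\paragraph{Preprocessing.}
At the cost of a constant factor in size, we may assume that every gate has exactly two distinct predecessors. We also want two distinct gates $o_1,o_2$ that both compute the output. To get them, take the output node $o$ and any other node $z$, and add a gate $o':=o\vee z$ and two gates $o_1,o_2:=o\wedge o'$.

Every node $v$ gets two \emph{nails} $a(v)$ and $b(v)$. The nails of a gate are its predecessors. The nails of an input are $o_1$ and $o_2$. In both cases $v$, $a(v)$ and $b(v)$ are distinct.

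\paragraph{Fingers.}
We start with a round circle and push out one \emph{finger} for every node $v$. The finger is a thin band that follows an immersed arc, its \emph{core}. The two \emph{sides} of the band are parallel to the core in the plane. Wherever the core passes over or under something, both sides do the same. At the far end of the band, the two sides are joined by an arc called the \emph{head} of $v$.

\paragraph{Head gadget.}
The head of $v$ lies in a \emph{box} containing a braid on three tracks, drawn from bottom to top. Let $\sigma_1,\sigma_2$ be the standard generators and let $\gamma:=\sigma_2\sigma_1^2\sigma_2$. The braid is given by the following word.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
AND gate: & $(\sigma_1^{2M})\,(\sigma_2\sigma_1^{2M}\sigma_2^{-1})$\\
OR gate: & $(\sigma_1^{2M})\,(\sigma_2\sigma_1^{2M}\sigma_2^{-1})\,(\sigma_1^{-2M})\,(\sigma_2\sigma_1^{-2M}\sigma_2^{-1})$\\
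input: & $(\sigma_1^{2N})\,(\gamma^N)\,(\sigma_1^{-2N})\,(\gamma^{-N})$
\end{tabular}
\end{center}
The parentheses mark two or four \emph{blocks}, each of which is a pure braid. The second track is doubled and becomes a part of the band of $a(v)$. The third track is doubled and becomes a part of the band of $b(v)$. The first track stays single. The band of $v$ arrives at the bottom left of the box. Its right side continues as the first track, its left side runs straight up to the left of the braid, and the two are joined at the top. This forms the head of $v$.

The head crosses only the band of $a(v)$ in the odd blocks, and only the band of $b(v)$ in the even blocks. We call this node the \emph{nail of the block}. The word of an OR gate is the commutator known from picture-hanging puzzles~\cite{pictures}. The word of an input is also a commutator, but of two commuting braids.

\paragraph{Guard gadget.}
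Take the two-strand braid $\sigma_1^{2M+1}$ and join its upper right end to its lower right end around the right side. The result is a single arc, tied in a torus knot. Its crossings all have the same sign, and it visits them in the order $1,\dots,2M+1,1,\dots,2M+1$. A \emph{guard} is a part of a band whose core has this form.

\paragraph{Interconnecting the gadgets.}
The core of $v$ starts on the circle and passes through a guard. It then passes, in any order, through all the tracks assigned to $v$ in the boxes of other nodes. Finally it passes through a second guard, which is attached directly to the box of $v$.

To draw the connections, place the circle and the gadgets side by side below a horizontal line. Extend all loose ends of cores to this line without crossings, and join them by $O(s)$ semicircles in general position above it. Where two semicircles cross, choose the overpass arbitrarily.

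The result is a diagram $D=D(C,N)$ of a knot. It has $O(sM)$ crossings in the gadgets and $O(s^2)$ crossings elsewhere, as required. Along $S^1$, the finger of $v$ consists of seven consecutive arcs
\[
B_1(v),\quad S(v),\quad B_2(v),\quad H(v),\quad B_3(v),\quad S'(v),\quad B_4(v).
\]
Here $H(v)$ is the head, and $S(v),S'(v)$ are the two sides of the band between the guards. The arcs $B_1(v),B_4(v)$ are the sides of the first guard, and $B_2(v),B_3(v)$ are the sides of the second. We call the arcs $B_i(v)$ \emph{barriers}, and we call the two barriers of one guard \emph{twins}. The construction has the following properties.
\begin{enumerate}[(P1)]
\item A barrier has $2M+1$ self-crossings. They have the same sign, and the preimages of any two of them alternate along the barrier. All other crossings on a barrier are crossings with its twin.
\item If $u$ is a nail of $v$, then all crossings between $H(v)$ and $S(u)$ lie in those blocks of the box of $v$ whose nail is $u$. Each such block contains $2M$ of them if $v$ is a gate, and $2N$ if $v$ is an input. Within one block they have the same sign.
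\end{enumerate}

\subsection{A small accepted set implies few \III{} moves}

Suppose that the head of $v$ has no crossings. Then we can \emph{retract} the finger by shortening its core all the way to the circle. Each time the tip reaches a strand that crosses the band, it bounds an empty bigon with that strand. So the retraction uses only \IImin{} moves. Its effect on the other boxes is to delete the tracks assigned to $v$.

Let $A$ be an accepted set of size $\opt(C)$. We untangle $D$ in three stages.

First we treat the inputs in $A$. Two braid relations move $\sigma_1$ past $\gamma$:
\[
\sigma_1\gamma=(\sigma_1\sigma_2\sigma_1)\sigma_1\sigma_2\ \to\ \sigma_2\sigma_1(\sigma_2\sigma_1\sigma_2)\ \to\ \sigma_2\sigma_1\sigma_1\sigma_2\sigma_1=\gamma\sigma_1 .
\]
In the box, a braid relation pushes the single strand across the four crossings of the two bands, which takes four \III{} moves. Hence $2N\cdot N\cdot2\cdot4=16N^2$ moves of type \III{} turn the word of an input into $\gamma^N\sigma_1^{2N}\sigma_1^{-2N}\gamma^{-N}$. This word cancels by \IImin{} moves, and we retract the finger.

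Next we go through the gates that have value $1$ on $A$, in topological order. For an AND gate, both nails are already retracted, so the head has no crossings. For an OR gate, at least one nail is retracted. What remains in its box is then either nothing or the two-strand word $\sigma_1^{2M}\sigma_1^{-2M}$, which cancels by \IImin{} moves. In each case we retract the finger.

Now $o_1$ and $o_2$ have been retracted, so the heads of the remaining inputs have no crossings. We retract these inputs, and then the remaining gates in topological order. Only the round circle is left. This shows that $D$ is a diagram of the unknot and proves Proposition~\ref{p:diagram}(i).

\subsection{Few \III{} moves imply a small accepted set}

For contradiction, fix an untangling of $D$ with $T<N^2\opt(C)/12$ moves of type \III. We will find a set $Q$ that violates Lemma~\ref{l:close}.

\paragraph{Sampling crossings.}
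We define pairwise disjoint \emph{families} of crossings. For each barrier we take two disjoint families of $M$ self-crossings. For each block in the box of a node $v$, with nail $u$, we take the family of all crossings between $H(v)$ and $S(u)$ in that block. The families in the boxes of inputs are \emph{light}, and all others are \emph{heavy}. Every family has at least $N$ elements, and a heavy one has at least $M$.

Pick one crossing from each family, uniformly and independently. Give a colliding pair weight $1$ if one of its crossings is in a light family, and weight $K$ otherwise. Both of its crossings are picked with probability at most $1/N^2$ in the first case, and at most $1/M^2\le1/(KN^2)$ in the second. By~\eqref{e:collide}, the expected total weight of the picked colliding pairs is at most $12T/N^2<\opt(C)$. Fix an outcome in which this total is less than $\opt(C)$.

Since $\opt(C)\le K$, every picked colliding pair has a crossing in the box of an input. Choose one such input for each pair, and let $A$ be the set of chosen inputs. Then $|A|<\opt(C)$, so $A$ is rejected. Let $U$ be the set of nodes that have value $0$ on $A$. It contains $o_1$ and $o_2$.

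\paragraph{Definition of $Q$.}
For every $v\in U$, put into $Q$ the two picked crossings of each barrier of $v$, and the picked crossing of each block in the box of $v$ whose nail is in $U$. No two crossings of $Q$ collide, because $Q$ avoids the boxes of the inputs in $A$.

An AND gate in $U$ has at least one nail in $U$. An OR gate or an input in $U$ has both nails in $U$. Therefore:
\begin{enumerate}[(P3)]
\item For every $v\in U$, some block in the box of $v$ contributes a crossing to $Q$. If the box has four blocks, then all four contribute.
\end{enumerate}
Let $x\in Q$ be given by Lemma~\ref{l:close}.

\paragraph{Condition (a) is impossible.}
If $x$ is a self-crossing of a barrier, then its preimages alternate with those of the other picked crossing of that barrier. So both arcs between $x^+$ and $x^-$ contain a preimage of that crossing. If $x$ lies in the box of $v$, then one of its preimages is in $H(v)$ and the other is in a different finger. Each arc between them contains $B_2(v)$ or $B_3(v)$, and thus a preimage of another crossing of $Q$.

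\paragraph{Condition (b) is impossible.}
Let $y$ be as in (b), put $Z:=Q\setminus\{x,y\}$, and call the two arcs in (b) the \emph{free arcs}. The two picked crossings of a barrier have the same sign, so they cannot be $x$ and $y$. Hence every barrier of a node in $U$ has a self-crossing in $Z$, and no free arc contains such a barrier entirely. We distinguish two cases.

\medskip
Case 1: $x$ is a self-crossing of a barrier $B$ of $v\in U$. The other picked crossing $x'$ of $B$ has the sign of $x$, so $x'\in Z$. One preimage of $x$ lies on $B$ between the two preimages of $x'$. The free arc that starts there stays in $B$, so $y$ has a preimage in $B$. Because of its sign, $y$ is not a self-crossing of $B$. By (P1), its other preimage lies in the twin of $B$.

Thus the second free arc runs from $B$ to its twin. Such an arc contains either $H(v)$ or the heads of all other nodes. As $|U|\ge2$, it contains the head of a node in $U$. By (P3), this head contains a preimage of a crossing of $Q$ that lies in a box. That crossing belongs to $Z$, since $x$ and $y$ lie in a guard. This is a contradiction.

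\medskip
Case 2: $x$ is a crossing between $H(v)$ and $S(u)$, where $u,v\in U$ and $u$ is a nail of $v$. One free arc stays in $B_2(v)\cup H(v)\cup B_3(v)$, and the other stays in $B_1(u)\cup S(u)\cup B_2(u)$. In particular, the preimages of $y$ lie in different fingers. By (P1), neither of them is in a barrier. So $y$ is also a crossing between $H(v)$ and $S(u)$.

Since $x$ and $y$ have opposite signs, (P2) shows that they lie in two different blocks with nail $u$. Hence the box has four blocks, and a block with the other nail lies between these two. By (P3), it contributes a crossing $z\in Q$, and $z\ne x,y$. The first free arc runs along $H(v)$ from a preimage of $x$ to a preimage of $y$, so it contains a preimage of $z$. This is again a contradiction.

\medskip
This completes the proof of Proposition~\ref{p:diagram}. \qed

\section{Polynomial gaps for monotone circuits}\label{s:gap}

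It remains to prove Proposition~\ref{p:gap}. A \emph{labelling} by a finite set $Y$ assigns a set $E(x)\subseteq Y$ to every nonempty binary string $x$ of length at most $m$. It has \emph{complexity} $e$ if, for every $i\le m$ and $y\in Y$, we are given a Boolean circuit of size at most $e$ that decides whether $y\in E(x)$ for $x\in\{0,1\}^i$. A set $A\subseteq Y$ \emph{covers} a string $x$ if $E(x')\subseteq A$ for every nonempty prefix $x'$ of $x$, including $x$ itself. We do not count the empty string when we count covered strings.

We will use labellings in which each string is covered by a very small set, while even much larger sets cover few strings. The use of such expansion goes back to Umans~\cite{umans}.

\subsection{Searching with a monotone circuit}

The next lemma shows that a monotone circuit can examine all covered strings, provided that there are few of them. Taking a conjunction over a family of hash functions is an idea of Marx~\cite{marx}. The difference is that we hash whole prefixes, one bit at a time.

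\begin{lemma}\label{l:search}
Given a Boolean circuit $\Phi$ with $m$ inputs, a labelling by $Y$ of complexity $e$, and an integer $p\ge1$, one can construct a monotone circuit $C$ with input set $Y$ and size $O(p^4m^3(|Y|e+|\Phi|))$, in time polynomial in this bound, such that the following holds for every nonempty proper subset $A$ of $Y$.
\begin{enumerate}[(i)]
\item If $A$ covers a satisfying assignment of $\Phi$, then $C$ accepts $A$.
\item If $A$ covers at most $p$ strings and $\Phi$ is unsatisfiable, then $C$ rejects $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may use constants. Indeed, on nonempty proper subsets of $Y$, the OR of all inputs is $1$ and the AND of all inputs is $0$.

A \emph{register} of length $i$ consists of a wire $w$, called the flag, and wires $w_{j,\varepsilon}$ for $j\le i$ and $\varepsilon\in\{0,1\}$. The \emph{code} of $x\in\{0,1\}^i$ is the state in which exactly $w$ and the wires $w_{j,x_j}$ have value $1$. By De Morgan's laws, every Boolean circuit $f$ on $\{0,1\}^i$ yields a monotone circuit $\widetilde f$ of size $O(|f|)$ on the wires of a register, whose value on the code of $x$ is $f(x)$.

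For $1\le i\le m$ and $\varepsilon\in\{0,1\}$, we define a monotone operation $F_{i,\varepsilon}$ from registers of length $i-1$ to registers of length $i$. First append the wires $w_{i,\varepsilon}:=w$ and $w_{i,1-\varepsilon}:=0$. Then replace every wire by its conjunction with
\[
\bigwedge_{y\in Y}\bigl(y\vee\widetilde f_{i,y}\bigr),
\]
where $f_{i,y}(x)=1$ if and only if $y\notin E(x)$, and $\widetilde f_{i,y}$ is applied to the extended register. On input $A$, this operation sends the code of $x$ to the code of $x\varepsilon$ if $E(x\varepsilon)\subseteq A$, and to the zero state otherwise. It sends the zero state to the zero state.

Choose a prime $q$ with $p^2m<q\le2p^2m$. For $r\in\F_q$, define the hash function $\chi_r(x):=\sum_jx_jr^{j-1}\in\F_q$. For $r,u\in\F_q$ and $0\le i\le m$, we build a register $R^r_{i,u}$ of length $i$. The flag of $R^r_{0,u}$ is $1$ if $u=0$, and $0$ otherwise. For $i\ge1$ we put
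\[
R^r_{i,u}:=F_{i,0}\bigl(R^r_{i-1,u}\bigr)\vee F_{i,1}\bigl(R^r_{i-1,\,u-r^{i-1}}\bigr),
\]
where the disjunction is taken wire by wire. The output of $C$ is
\[
\bigwedge_{r\in\F_q}\ \bigvee_{u\in\F_q}\Bigl(\text{flag of }R^r_{m,u}\ \wedge\ \widetilde\Phi\bigl(R^r_{m,u}\bigr)\Bigr).
\]
There are $O(q^2m)$ registers, which gives the bound on the size.

Let $x$ be a covered string of length $i$. By monotonicity and induction on $i$, for every $r$ the state of $R^r_{i,\chi_r(x)}$ is at least the code of $x$ on every wire. Applying this to a satisfying assignment proves (i).

For (ii), note that two distinct strings of the same length have the same hash for fewer than $m$ values of $r$. As $q>p^2m$, there is an $r$ such that $\chi_r$ is injective on the covered strings of each length. We claim that, for this $r$, the state of $R^r_{i,u}$ is the code of the covered string of length $i$ with hash $u$ if there is one, and is zero otherwise. Indeed, suppose that this holds for $i-1$. Then the term $F_{i,\varepsilon}(\cdot)$ in the definition of $R^r_{i,u}$ is the code of the covered string of length $i$ with hash $u$ and last bit $\varepsilon$, or zero if there is none. By injectivity, at most one of the two terms is nonzero, which proves the claim. Since $\Phi$ is unsatisfiable, the disjunction over $u$ is $0$ for this $r$.
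\end{proof}

\subsection{The gap for NP}

\begin{proof}[Proof of Proposition~\ref{p:gap}(ii)]
Let $m\le\phi$ be the number of inputs of $\Phi$, and let $Y:=\F_t^2$. For $x\in\{0,1\}^i$, let $E(x)$ be the graph of the polynomial $X^i+\sum_{j\le i}x_jX^{j-1}$ over $\F_t$. This labelling has complexity $O(m\log^2t)=O(\phi^2)$. Apply Lemma~\ref{l:search} with $p:=\lfloor t/m\rfloor$. The resulting circuit has size $O(t^6\phi^2)$.

Every string of length $m$ is covered by a set of at most $mt$ labels. So $\opt(C)\le\phi t$ if $\Phi$ is satisfiable. On the other hand, distinct strings give distinct polynomials of degree at most $m$, and their graphs share at most $m$ points. A set that covers $p$ strings therefore has at least
\[
pt-m\binom p2\ge\frac{pt}2\ge\frac{t^2}{4\phi}
\]
elements. If $\Phi$ is unsatisfiable, every smaller set is rejected.
\end{proof}

\subsection{The gap for W[P]}

Now the strings have length $kb$. The number of labels per string may depend only on $k$, and the size of the circuit must be $2^{O(b)}$. Throughout this subsection, the constants in $2^{O(b)}$ are absolute, and ``$b$ is large'' means that $b$ exceeds a suitable computable function of $k$.

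We combine two constructions from the theory of randomness extraction. The first is the condenser of Barak, Kindler, Shaltiel, Sudakov and Wigderson~\cite{bkssw}, in the form due to Zuckerman~\cite{zuckerman}. We include a proof to make the dependence on $k$ visible. It uses the following case of a theorem of Stevens and de~Zeeuw~\cite[Theorem~3]{sz}: \emph{if $P$ is a prime and $L\le P$, then $L$ points and $L$ lines in $\F_P^2$ have $O(L^{22/15})$ incidences}.

\begin{lemma}\label{l:condenser}
There are an integer $t$ and a rational $\beta>0$, both computable from $k$, with the following property. For large $b$, one can tabulate in time $2^{O(b)}$ maps $g_1,\dots,g_t\colon\{0,1\}^b\to\{0,1\}^\lambda$, where $\beta b\le\lambda\le b$, such that every $Z\subseteq\{0,1\}^b$ with $|Z|\ge2^{b/k}$ satisfies $|g_j(Z)|\ge2^{\lambda/4}$ for some $j$.
\end{lemma}

\begin{proof}
Say that a family of maps into $\{0,1\}^\lambda$ has \emph{rate} $\theta$ if every such $Z$ has an image of size at least $2^{\theta\lambda}$ under one of the maps. The identity has rate $1/k$. Suppose that we have a family of rate $\theta$ with $1/k\le\theta<1/4$ and with $\lambda$ large.

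Let $\nu:=\lceil\lambda/3\rceil$, and take a prime $P$ with $2^\nu<P<2^{\nu+1}$. Pad a string of $\lambda$ bits with zeros and cut it into three $\nu$-bit numbers $\alpha_1,\alpha_2,\alpha_3\in\F_P$. Assign to the string the line with slope $\alpha_1$ and intercept $\alpha_2$, and the point $(\alpha_3,\alpha_1\alpha_3+\alpha_2)$ on this line. Each of the two is described by $\lambda':=2\nu+2$ bits, and together they determine the string.

Let $L:=\lceil2^{1.01\theta\lambda'}\rceil$, so that $L\le P$. By the incidence bound, a set of strings that yields at most $L$ points and at most $L$ lines has size $O(L^{22/15})=O(2^{0.99\theta\lambda})$. Here we used $\frac{22}{15}\cdot\frac23\cdot1.01<0.99$. For large $\lambda$ this size is less than $2^{\theta\lambda}$. Consequently, composing every map of our family with the line map and with the point map gives a family of rate $1.01\theta$. The number of maps has doubled, and $2\lambda/3\le\lambda'\le\lambda$.

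After $O(\log k)$ rounds the rate is at least $1/4$. If $b$ is large, then $\lambda$ is large in each round.
\end{proof}

The second construction is the code of Parvaresh and Vardy~\cite{pv}, with an analysis that follows Guruswami, Umans and Vadhan~\cite{guv}. Let $b$ be large and let $\lambda$ be as in Lemma~\ref{l:condenser}. Take a prime field $\F$ with $2^\lambda<|\F|<2^{\lambda+1}$, and regard strings of $\lambda$ bits as elements of $\F$. Put $d:=\lceil kb/\lambda\rceil$. A string $x$ of length at most $kb$, padded with zeros, is then the list of coefficients of a polynomial $f_x\in\F[X]$ of degree less than $d$. Distinct strings of the same length give distinct polynomials. Let $G\in\F[X]$ be irreducible of degree $d$. By a theorem of Shoup~\cite{shoup}, such a polynomial can be found deterministically in time polynomial in $|\F|$ and $d$.

Put $h:=2^{\lceil\lambda/8\rceil}$, and let $\mu$ be the least integer with $h^\mu>2^b$. Then $h^\mu\le2^{2b}$ and $\mu\le8b/\lambda+1$. It follows that $d$ and $\mu$ are bounded by a computable function of $k$, and that $2^b<|\F|^\mu\le2^{18b}$. For $\xi\in\F$ define
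\[
\Gamma(x,\xi):=\bigl(f_{x,0}(\xi),\dots,f_{x,\mu-1}(\xi)\bigr)\in\F^\mu,\qquad\text{where }f_{x,i}:=f_x^{h^i}\bmod G .
\]

\begin{lemma}\label{l:pv}
Let $A\subseteq\F^\mu$ with $|A|\le2^b$. Among the strings $x$ of any fixed length, at most $2^{2b}$ satisfy $\Gamma(x,\xi)\in A$ for at least $2^{\lambda/4}$ values of $\xi$.
\end{lemma}

\begin{proof}
Since $h^\mu>|A|$, some nonzero polynomial $R$ in $\mu$ variables, of degree less than $h$ in each variable, vanishes on $A$. Let $x$ be as in the statement. The polynomial $R(f_{x,0},\dots,f_{x,\mu-1})\in\F[X]$ has at least $2^{\lambda/4}$ roots. Its degree is less than $dh\mu$, which is at most $2^{\lambda/4}$ because $b$ is large. So it is the zero polynomial.

Reducing modulo $G$, we see that $f_x$ is a root of $R(W,W^h,\dots,W^{h^{\mu-1}})$ in the field $\F[X]/(G)$. This polynomial in $W$ is nonzero, since different monomials of $R$ give different powers of $W$. Its degree is less than $h^\mu\le2^{2b}$.
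\end{proof}

The code $\Gamma$ has far too many positions $\xi$ to label a string by all of them. Instead, we let the next $b$ bits of the string choose $t$ positions. This resembles extraction from block sources~\cite{nz}, where a later block serves as the seed for an earlier one.

\begin{proof}[Proof of Proposition~\ref{p:gap}(i)]
Let $m:=kb$. Build a circuit $\Phi$ that reads its $m$ inputs as $k$ numbers of $b$ bits, checks that they name distinct inputs of $\Psi$, and evaluates $\Psi$ with ones exactly at these inputs. It has size $2^{O(b)}$, and it is satisfiable if and only if $\Psi$ has a satisfying assignment with exactly $k$ ones.

Let $Y:=\F^\mu$. If the length of $x$ is a multiple of $b$ and $z\in\{0,1\}^b$, put
\[
E(xz):=\{\Gamma(x,g_j(z)) : j=1,\dots,t\}.
\]
Strings whose length is not a multiple of $b$ get the empty set. With $G$ and the tables of the maps $g_j$ built into the circuits, this labelling has complexity $2^{O(b)}$. Every string of length $m$ is covered by a nonempty set of at most $\kappa(k):=kt$ labels.

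We claim that a set $A\subseteq Y$ with $|A|\le2^b$ covers at most $2^{6b}$ strings. For $0\le i<k$, call a string $x$ of length $ib$ \emph{bushy} if $xz$ is covered for at least $2^{b/k}$ strings $z\in\{0,1\}^b$. By Lemma~\ref{l:condenser}, some $g_j$ takes at least $2^{\lambda/4}$ values $\xi$ on these strings $z$, and each of these values satisfies $\Gamma(x,\xi)\in A$. By Lemma~\ref{l:pv}, there are at most $2^{2b}$ bushy strings of length $ib$.

Let $T_i$ be the number of covered strings of length $ib$, with $T_0:=1$. A bushy string has at most $2^b$ covered extensions by $b$ bits, and any other string has fewer than $2^{b/k}$. Thus
\[
T_{i+1}\le2^{b/k}\,T_i+2^{3b},
\]
which gives $T_i\le2^{ib/k}(1+i\,2^{3b})\le(k+1)2^{4b}$ for $i\le k$. Every covered string arises by appending at most $b$ bits to a string counted by one of $T_0,\dots,T_{k-1}$. Hence $A$ covers at most $k(k+1)2^{5b+1}$ strings. This is at most $2^{6b}$ for large $b$, as claimed.

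Finally, apply Lemma~\ref{l:search} with $p:=2^{6b}$. It produces a monotone circuit $C$ in time $2^{O(b)}$. If $\Phi$ is satisfiable, then $\opt(C)\le\kappa(k)$. Otherwise $C$ rejects every set of at most $2^b$ inputs; such a set is a proper subset of $Y$ because $|Y|>2^b$. This finishes the proof of Proposition~\ref{p:gap}, and with it the proofs of Theorems~\ref{t:main} and~\ref{t:np}.
\end{proof}

\end{document}
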